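# Existence and Stability of Discrete Solitons of the Saturable Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dissipative solitons of the discrete Ginzburg-Landau equation with saturable nonlinearity are known in closed form when the coefficients obey two exact relations. We remove both relations. In an explicit parameter region of full dimension, with no restriction on the coupling strength, we prove that on-site and inter-site solitons exist. For a stable background and real or diffusive coupling, the resulting condition on gain and loss is necessary and sufficient. We also show that the closed-form soliton and cnoidal wave, previously reported to be stable, are unstable. Finally, we prove that the same equation has exponentially stable solitons on an open set of parameters.

## I. Introduction

Localized states of open systems are commonly described by the complex Ginzburg-Landau equation [1]. In general such states carry an internal flow of energy from amplified to lossy regions, so that their profiles are complex and the usual variational methods do not apply. In the continuous case one has the chirped pulse of Pereira and Stenflo [2] and existence theorems for standing waves obtained by continuation [3].

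For the discrete Ginzburg-Landau equation (DGLE), which models arrays of active waveguides, solitons have been found numerically [4, 5] and in closed form for special coefficients [6]. Rigorous constructions of lattice solitons usually need weak coupling [7], or a conservative structure that allows one to use minimization [8] or a reversible planar map [9]. For the weakly dissipative DGLE, soliton-like waveforms have been proved to persist over finite times [10].

The saturable DGLE was studied by Abdullaev and Salerno [11, 12], whose work is the closest to ours. They showed that the sech, cn and dn solutions of the conservative lattice [13] survive gain and loss if the coefficients satisfy two relations. On the basis of simulations they reported the sech and cn solutions to be stable. To our knowledge, no existence criterion for general coupling and no proof of soliton stability have been given for this equation.

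In this paper we address both questions. We obtain a sharp existence criterion by a shooting argument, which applies to any increasing nonlinearity, including the cubic one. We then show that one of the two relations of Refs. [11, 12] forces instability. Lastly, we construct stable solitons away from that relation. All results are analytical.

## II. The model and the balance of gain and loss

Equation (5) of Ref. [12], with the saturation intensity scaled to one, reads

$$\frac{d\psi_n}{dz}=c(\psi_{n+1}+\psi_{n-1})+\delta\psi_n+(\gamma+i\nu)f(|\psi_n|^2)\psi_n,\qquad c=\alpha+i, \tag{1}$$

where $n\in\mathbb Z$ and $f(\rho)=\rho/(1+\rho)$. Here $\alpha$ is the dissipative part of the coupling, $-\delta$ the linear loss, $\gamma$ the nonlinear gain and $\nu$ the nonlinear refraction. A *soliton* is a solution $\psi_n=u_ne^{i\omega z}$ with $\omega$ real and $0\ne u\in\ell^2$. For solitons we always assume

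$$\gamma>0,\qquad \delta+2|\alpha|<0. \tag{2}$$

The second inequality says that all linear waves on the zero background are damped.

The closed-form solutions of Refs. [11, 12] require

$$\gamma=\alpha\nu,\qquad \delta=-\gamma. \tag{3}$$

We replace these equalities by the inequality

$$2|\gamma-\alpha\nu|\le \nu+\alpha\gamma. \tag{4}$$

In Secs. II–IV, $f$ may be any strictly increasing $C^1$ function on $[0,\infty)$ with $f(0)=0$. We write $f_\infty=\sup f\le\infty$.

**Theorem 1.** *Assume (2).*

*(i) If $\delta+2|\alpha|+\gamma f_\infty\le0$, every solution in $\ell^2$ decays exponentially, and there is no soliton.*

*(ii) If $\delta+2\alpha+\gamma f_\infty>0$ and (4) holds, there exist an on-site soliton, $u_{-n}=u_n$, and an inter-site soliton, $u_{1-n}=u_n$. Both are exponentially localized, and their intensities decrease strictly away from the center.*

Thus, for the saturable equation with $\alpha\ge0$ and under (2) and (4), solitons exist **if and only if**

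$$\delta+\gamma+2\alpha>0. \tag{5}$$

For real coupling ($\alpha=0$) and $\nu\ge2\gamma$, for example, they exist on the whole interval $-\gamma<\delta<0$. For the cubic DGLE they exist whenever (2) and (4) hold.

Part (i) follows from the balance of the power $P=\sum|\psi_n|^2$. Equation (1) gives

$$\frac{dP}{dz}\le 2\big[\delta+2|\alpha|+\gamma f(P)\big]P .$$

The bracket is negative, so $P$ decreases and the bracket never exceeds its initial value. This gives exponential decay. Part (ii) is proved in the next two sections.

## III. Stationary solutions with a decaying tail

Write

$$b=\frac{\gamma+i\nu}{c}=b_R(1+ia),\qquad b_R=\frac{\nu+\alpha\gamma}{1+\alpha^2},\qquad a=\frac{\alpha\nu-\gamma}{\nu+\alpha\gamma}.$$

Since $b\neq0$, condition (4) means that $b_R>0$ and $|a|\le1/2$. We parametrize the frequency by a real number $\kappa$, setting

$$s=-\frac{\delta+\alpha\kappa}{\gamma},\qquad \omega=\kappa+\nu s .$$

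Then $i\omega-\delta=c(\kappa+bs)$, and the stationary equation becomes

$$u_{n+1}+u_{n-1}=F_nu_n,\qquad F_n=\kappa+(1+ia)x_n,\qquad x_n=b_R\,[s-f(\rho_n)], \tag{6}$$

where $\rho_n=|u_n|^2$.

Put $X=b_Rs$ and $M=(4-\kappa^2)/\kappa$. By (2), $X>0$ for $0\le\kappa\le2$. Consider the inequalities

$$M\le\tfrac32X,\qquad s\le f_\infty. \tag{7}$$

Under the hypothesis of part (ii), both are strict at $\kappa=2$. The first fails as $\kappa\to0$. Hence there is a largest interval $[\kappa_0,2]$, with $0<\kappa_0<2$, on which both hold, and one of them is an equality at $\kappa_0$. From now on $\kappa\in[\kappa_0,2]$.

The first inequality in (7) gives

$$(\kappa+X)(\kappa+X/2)\ge4+X^2/2. \tag{8}$$

In particular $\kappa+X>2$. The equation $2\cosh\Lambda=\kappa+(1+ia)X$ therefore has a root $\Lambda=p+iq$ with $p>0$, continuous in $\kappa$.

Solutions decaying on the left are obtained from

$$U(t)=e^{\Lambda t}-b\sum_{j\ge1}\frac{\sinh j\Lambda}{\sinh\Lambda}\,f(|U(t-j)|^2)\,U(t-j).$$

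Since $f(|U|^2)U=O(|U|^3)$, this is a contraction for $e^{-\Lambda t}U$ in a ball of bounded continuous functions of $(t,\kappa)$, provided $t$ is restricted to sufficiently negative values. The recurrence (6) extends $U$ to all real $t$. We obtain a continuous two-parameter family of solutions

$$u_n=U(n+\tau;\kappa),\qquad u_n=e^{\Lambda(n+\tau)}(1+o(1))\quad\text{as } n+\tau\to-\infty, \tag{9}$$

with the asymptotics uniform in $\kappa$.

To follow these solutions along the lattice, we introduce the real quantities

$$\sigma_n=\operatorname{Re}(\bar u_nu_{n+1}),\qquad d_n=\sigma_n-\sigma_{n-1},\qquad Q_n=\rho_n+\rho_{n+1}-\kappa\sigma_n,$$

$$Y_n=\sum_{j<n}(x_j\rho_j+x_{j+1}\rho_{j+1}),\qquad T_n=\sum_{j<n}\big[\kappa(\rho_j+\rho_{j+1})-4\sigma_j\big],$$

together with $S_n=T_n+Y_n/2$ and $\Phi_n=Q_n-M\sigma_n$.

Let $Z_n=\bar u_n(u_{n+1}-u_{n-1})$. By (6),

$$Z_n=2\bar u_nu_{n+1}-F_n\rho_n=F_n\rho_n-2\bar u_nu_{n-1}. \tag{10}$$

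Hence $Z_{n+1}-Z_n=F_n\rho_n+F_{n+1}\rho_{n+1}-4\sigma_n$. Summing from $-\infty$, we find

$$Z_n=T_n+(1+ia)Y_n,\qquad d_n=\operatorname{Re}Z_n=S_n+Y_n/2. \tag{11}$$

The identity $\rho_{n+1}-\rho_{n-1}=\operatorname{Re}(\bar F_nZ_n)$ and the definition of $M$ then give

$$Q_n-Q_{n-1}=x_n(d_n+a^2Y_n),\qquad T_{n+1}-T_n=\kappa\Phi_n. \tag{12}$$

We call a solution (9) *admissible up to $N$* if

$$\rho_n-\rho_{n-1}\ge0,\qquad Y_n\ge0,\qquad S_n\ge0\qquad\text{for all }n\le N. \tag{13}$$

On this range $x_n$ is nonincreasing and $d_n\ge Y_n/2\ge0$. Since $a^2\le1/4$, we also have $0\le a^2Y_n\le d_n/2$. There are therefore numbers $k_n\in[1,3/2]$ such that

$$Q_n-Q_{n-1}=k_nx_nd_n,\qquad \Phi_n-\Phi_{n-1}=(k_nx_n-M)d_n. \tag{14}$$

This is the only place where the bound on $a$ enters. We need three properties of admissible solutions.

**(i) The tail is strictly admissible.** *The three quantities in (13), divided by $\rho_n$, tend to positive limits as $n+\tau\to-\infty$, uniformly in $\kappa$.*

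For the first two this follows from (9), $p>0$ and $x_n\to X>0$. For the third,

$$S_{n+1}-S_n=e^{p(2n+2\tau+1)}\big[(\kappa+X/2)\,2\cosh p-4\cos q+o(1)\big].$$

We have $2\cosh p\ge\kappa+X$, so by (8) the limit of the bracket is at least $X^2/2$. Summation proves the claim.

**(ii) Admissibility is eventually lost.** *There is $\tau_+$ such that no solution with $\tau\ge\tau_+$ and $\kappa\in[\kappa_0,2]$ is admissible up to $0$.*

Suppose otherwise. Shifting the index by the integer part of $\tau$ and passing to a convergent subsequence of parameters, we obtain a solution (9) that satisfies (13) for all $n$.

If $x_N<0$ for some $N$, then $Y_{n+1}-Y_n\le2x_N\rho_N<0$ for all $n\ge N$, which contradicts $Y_n\ge0$. Hence $x_n\ge0$ for all $n$, and $Y_n$ is positive and nondecreasing.

From $d_n\ge Y_n/2$ we get $\sigma_n\to\infty$, and so $\rho_n\to\infty$. Together with $x_n\ge0$ and (7), this forces $s=f_\infty$. Consequently $\kappa<2$ and $x_n\to0$. Equation (14) now gives $Q_n=o(\sigma_n)$. But $Q_n\ge(2-\kappa)\sigma_n$ by definition, a contradiction.

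**(iii) Cases of equality.** *For a solution admissible up to $0$:*

*(a) $Y_n>0$ for $n<0$, and $Y_0=0$ implies $x_0<0$;*

*(b) $\rho_{n-1}<\rho_n$ for all $n\le0$;*

*(c) if $S_m=0$ for some $m<0$, then $T_0<0$.*

To prove (a), let $N\le0$ be the first zero of $Y$, if there is one. Then $x_{N-1}\rho_{N-1}+x_N\rho_N<0$, so $x_N<0$. If $N<0$, we would also have $x_{N+1}<0$ and hence $Y_{N+1}<0$, which is excluded.

To prove (b), suppose $\rho_{n-1}=\rho_n$. Then $F_{n-1}=F_n$, and (10) shows that $Z_{n-1}+Z_n$ is purely imaginary. However, its real part is $d_{n-1}+d_n\ge Y_{n-1}/2>0$.

To prove (c), note that $d_m=Y_m/2>0$. Since $S_{m\pm1}\ge0=S_m$, Eqs. (12) and (14) give

$$0\le S_{m+1}-2S_m+S_{m-1}=\kappa(k_mx_m-M)d_m+\tfrac12(x_{m+1}\rho_{m+1}-x_{m-1}\rho_{m-1}).$$

If $x_m<0$, the first term on the right is negative. The second is then nonpositive, because $x_{m+1}\rho_{m+1}\le x_{m+1}\rho_{m-1}\le x_{m-1}\rho_{m-1}$. Hence $x_m\ge0$.

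Using $\rho_{m-1}+\rho_m\ge2\sigma_{m-1}$, we now obtain

$$0\ge S_m-S_{m-1}=\kappa\Phi_{m-1}+\tfrac12(x_{m-1}\rho_{m-1}+x_m\rho_m)\ge\kappa\Phi_{m-1}+x_m\sigma_{m-1}.$$

On the other hand, $\sigma_{m-1}=\sum_{j<m}d_j>0$, and (14) gives $Q_{m-1}\ge x_m\sigma_{m-1}$. As $0<\kappa\le2$, these estimates combine into

$$(x_m-M)\sigma_{m-1}\le\Phi_{m-1}\le-\tfrac12x_m\sigma_{m-1}. \tag{15}$$

Therefore $\Phi_{m-1}\le0$ and $M\ge\frac32x_m$. For $m\le n\le0$ we have $k_nx_n\le\frac32x_m\le M$, so $\Phi_n\le0$ by (14). Equation (12) finally yields $T_0\le T_m=-Y_m/2<0$.

## IV. On-site and inter-site dissipative solitons

As in the conservative case [9], we use the reflection symmetry of the recurrence. Here the symmetry condition is complex, so both parameters $\tau$ and $\kappa$ must be adjusted.

Take $\theta=0$ for the on-site soliton and $\theta=1$ for the inter-site soliton, and put

$$\hat Y=Y_0+\theta x_0\rho_0,\qquad \hat T=T_0-\theta(2-\kappa)\rho_0 .$$

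By (10) and (11),

$$\hat T+(1+ia)\hat Y=\begin{cases}\bar u_0(u_1-u_{-1}),&\theta=0,\\ 2\bar u_0(u_1-u_0),&\theta=1.\end{cases} \tag{16}$$

We look for a solution that is admissible up to $0$ and has $\hat Y=\hat T=0$.

As $\tau\to-\infty$, the ratio $\hat Y/\rho_0$ is bounded below by a positive constant and $\hat T/\rho_0$ is bounded, uniformly in $\kappa$. We can thus fix $L>0$ such that $\hat S=\hat T+L\hat Y$ is positive for all sufficiently negative $\tau$. By property (i), we may choose $\tau_-<\tau_+$ so that $\hat Y,\hat S>0$ for $\tau\le\tau_-$, and so that the inequalities (13) are strict for $n+\tau\le\tau_-$.

Fix an integer $N\ge\tau_+-\tau_-$. On the rectangle $[\tau_-,\tau_+]\times[\kappa_0,2]$ define the continuous function

$$g(\tau,\kappa)=\min_{-N\le n\le0}\ \min\{\hat Y,\ \hat S,\ Y_n,\ S_n,\ \rho_n-\rho_{n-1}\}.$$

Wherever $g\ge0$, the solution is admissible up to $0$. We have $g>0$ on the side $\tau=\tau_-$ and, by property (ii), $g<0$ on the side $\tau=\tau_+$.

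If a continuous function has opposite strict signs on two opposite sides of a rectangle, its zero set contains a compact connected set joining the other two sides. This is the scalar case of the Leray-Schauder continuation theorem [14]. Let $\mathcal C\subset\{g=0\}$ be such a set, and consider its closed subsets

$$\mathcal A=\{\hat Y=0\},\qquad \mathcal B=\{\hat S=0\}\cup\bigcup_{n=-N}^{0}\{S_n=0\}.$$

These cover $\mathcal C$. Indeed, by (a) and (b), the only other quantity in $g$ that can vanish is $Y_0$. In that case $x_0<0$, so $\hat Y\le0$ and the point lies in $\mathcal A$.

Both subsets are nonempty, as the ends of $\mathcal C$ show:

- At $\kappa=2$ we have $T_n=2\sum_{j<n}|u_{j+1}-u_j|^2>0$ and $\hat T=T_0$. Thus $\hat S$ and all $S_n$ with $n\le0$ are positive, and the point lies in $\mathcal A$.
- If $s=f_\infty$ at $\kappa=\kappa_0$, all $x_n$ are positive. Then $\hat Y>0$, and the point lies in $\mathcal B$.
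- If $M=\frac32X$ at $\kappa=\kappa_0$, then (14) gives $\Phi_n\le0$ for $n\le0$, so $\hat T\le T_0\le0$. Now $\hat Y=0$ implies $\hat S=0$, so the point again lies in $\mathcal B$.

Since $\mathcal C$ is connected, $\mathcal A$ and $\mathcal B$ have a common point. There $\hat Y=0$ and

$$T_0\ge\hat T=\hat S\ge0 .$$

Property (c) excludes $S_m=0$ with $m<0$. Hence either $\hat S=0$, or $S_0=0$ and so $T_0\le0$. In both cases $\hat T=0$.

By (16), $u_1=u_{-1}$ for $\theta=0$ and $u_1=u_0$ for $\theta=1$. The recurrence (6) then gives $u_{\theta-n}=u_n$ for all $n$. Exponential localization follows from (9), and strict monotonicity from (b). This proves Theorem 1. ∎

When $\gamma\ne\alpha\nu$, we have $\operatorname{Im}Z_n=aY_n\ne0$ for $n<0$. These solitons are therefore chirped, and no ansatz with a real profile can produce them.

## V. Instability of the exact solutions

We return to $f(\rho)=\rho/(1+\rho)$ and consider the first relation in (3).

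**Theorem 2.** *Let $\gamma=\alpha\nu>0$. Every soliton satisfying (2) is linearly and orbitally unstable. The same holds for every nonzero spatially periodic stationary wave, under perturbations of the same period.*

This covers the sech, cn and dn solutions of Refs. [11, 12] in the regime considered there, namely linear loss and nonlinear gain.

In this case $b=\nu$, and the stationary equation is

$$u_{n+1}+u_{n-1}+\nu f(\rho_n)u_n=Eu_n,\qquad E=(i\omega-\delta)/c .$$

Multiplying by $\bar u_n$ and summing over the lattice or over a period shows that $E$ is real. Hence $\delta=-\alpha E$. Setting $\psi=(u+w)e^{i\omega z}$ and linearizing, we obtain

$$\frac{dw}{dz}=\Big(1+\frac i\alpha\Big)Kw, \tag{17}$$

$$(Kw)_n=\alpha(w_{n+1}+w_{n-1})+[\delta+\gamma f(\rho_n)]w_n+2\gamma f'(\rho_n)u_n\operatorname{Re}(\bar u_nw_n).$$

The operator $K$ is bounded and symmetric for the real inner product $\langle v,w\rangle=\operatorname{Re}\sum\bar v_nw_n$. The stationary equation and the identity $\rho^2f'=f^2$ give

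$$\langle Ku,u\rangle=2\gamma\sum f(\rho_n)^2>0. \tag{18}$$

For a soliton, the essential spectrum of $K$ lies in $(-\infty,\delta+2|\alpha|]$. For a periodic wave the space is finite dimensional. In either case $K$ has a smallest positive eigenvalue $\lambda$ and no spectrum in $(0,\lambda)$, so $K^2\ge\lambda K$. Along solutions of (17),

$$\frac{d}{dz}\langle Kw,w\rangle=2\|Kw\|^2\ge2\lambda\langle Kw,w\rangle .$$

Taking $w(0)=u$ gives $\|w(z)\|\ge Ce^{\lambda z}$ with $C>0$. The generator in (17) is bounded, so it has a spectral point with real part at least $\lambda$.

For a soliton this generator is a compact perturbation of the linearization about zero, which is stable by (2). In both cases, then, its spectrum in the right half-plane consists of finitely many eigenvalues. The unstable manifold theorem [15] provides a nonconstant solution, in the rotating frame, that tends to $u$ as $z\to-\infty$. Its value at $z=0$ is at positive distance from the closed set of all equilibria, which includes the phase rotations and translates of $u$. This proves Theorem 2. ∎

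For the exact soliton the growth rate can be bounded explicitly. Let

$$u_n=\sinh\beta\,\operatorname{sech}\beta(n-n_0),\qquad \nu=2\cosh\beta,\qquad \alpha>0,$$

which solves the stationary equation for every real $n_0$ [13]. Then $K$ splits into two Jacobi operators with positive off-diagonal entries. The one acting on imaginary parts annihilates the positive sequence $u$. The one acting on real parts annihilates $\partial u/\partial n_0$, which changes sign once.

By Sturm oscillation theory [16], the number of positive eigenvalues of each operator equals the number of sign changes of its null vector. Thus $K$ has exactly one positive eigenvalue, and (18) gives

$$\text{growth rate}\ \ge\ \lambda\ \ge\ 2\gamma\,\frac{\sum f(\rho_n)^2}{\sum\rho_n}. \tag{19}$$

Figure 6 of Ref. [12] has $\nu=3$, $\gamma=0.01$ and $n_0=0$. The intensities for $|n|=0,1,2,3$ are $5/4$, $5/9$, $5/49$ and $5/324$, and all further ratios are below $1/6$. It follows that $\sum f(\rho_n)^2>0.58$ and $\sum\rho_n<2.61$. The growth rate therefore exceeds $0.44\gamma$, and the $e$-folding length is below $230$. An instability on such a long scale is easy to miss in a simulation started with weak noise.

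## VI. Stable dissipative solitons

The gain in Eq. (1) increases with intensity, so the gain-loss balance of an isolated waveguide is unstable. In a lattice with a single pumped site, stable modes with purely increasing gain have nevertheless been found numerically [17]. We now prove that they occur in the homogeneous lattice (1). The construction is a singular variant of weak-coupling continuation [7], in which the peak is so high that its two neighbors remain nonlinear.

**Theorem 3.** *Fix $\alpha$, $\nu_0$, $\gamma_0>0$ and $\eta$ such that*

$$\chi:=\frac{(1-\alpha^2)\gamma_0-2\alpha\nu_0}{(1+\alpha^2)\gamma_0}>0,\qquad \big(1+\sqrt{1+2\chi}\,\big)^2<\eta<4(1+\chi). \tag{20}$$

*For all sufficiently small $\varepsilon>0$, Eq. (1) with*

$$\gamma=\frac{\gamma_0}{\varepsilon},\qquad \nu=\frac{\nu_0}{\varepsilon},\qquad \delta=-\gamma+\eta\,\frac{(1+\alpha^2)\gamma}{\gamma^2+\nu^2}$$

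*satisfies (2) and has an orbitally stable on-site soliton. Every solution starting sufficiently close to it in $\ell^2$ converges exponentially to a phase rotation of it. These properties persist on an open set of parameters $(\alpha,\delta,\gamma,\nu)$.*

Condition (2) holds because $\delta\to-\infty$ as $\varepsilon\to0$. Put $B=\gamma_0+i\nu_0$ and $h=(1+\alpha^2)\gamma_0/|B|^2$, so that $\delta+\gamma=\varepsilon h\eta$ and $\operatorname{Re}(c^2/B)=-\chi h$. We change variables to

$$\psi_0=\varepsilon^{-1}r\,e^{i(\nu z+\varphi)},\qquad \psi_n=W_ne^{i(\nu z+\varphi)}\quad(n\ne0),$$

with $r>0$ and the convention $W_0=0$. Equation (1) becomes

$$\frac{dr}{dz}=\varepsilon r\operatorname{Re}G,\qquad \frac{d\varphi}{dz}=\varepsilon\operatorname{Im}G,\qquad G=h\eta+\frac{c(W_1+W_{-1})}{r}-\frac{B}{r^2+\varepsilon^2}, \tag{21}$$

$$\varepsilon\frac{dW_n}{dz}=cr\,\mathbf 1_{|n|=1}-\frac{BW_n}{1+|W_n|^2}+\varepsilon c(W_{n+1}+W_{n-1})+\varepsilon^2(h\eta-i\operatorname{Im}G)W_n. \tag{22}$$

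The phase $\varphi$ decouples. Both $r\operatorname{Re}G$ and the right side of (22) are smooth in $r>0$, $W\in\ell^2$ and $\varepsilon$, including at $\varepsilon=0$. We denote the blocks of their real Jacobian with respect to $(r,W)$ by $A_{11},A_{12},A_{21},A_{22}$.

At $\varepsilon=0$, the right side of (22) vanishes on the curve

$$W_{\pm1}=\frac{cr(1+y)}{B},\qquad W_n=0\ \ (|n|\ge2),\qquad r=\frac{|B|}{|c|}\frac{\sqrt y}{1+y},\qquad 0<y<1. \tag{23}$$

Here $y=|W_{\pm1}|^2$ and $dr/dy>0$.

On this curve $A_{22}$ consists of real $2\times2$ blocks. For $|n|\ge2$ they are identical, with eigenvalues $-B$ and $-\bar B$. For $n=\pm1$ they have

$$\text{trace}=-\frac{2\gamma_0}{(1+y)^2}<0,\qquad \det=\frac{|B|^2(1-y)}{(1+y)^3}>0 .$$

The spectrum of $A_{22}$ thus lies in the open left half-plane.

Substituting (23) into (21) at $\varepsilon=0$, we find

$$\operatorname{Re}G=h\,[\eta-D(y)],\qquad D(y)=2\chi(1+y)+\frac{(1+y)^2}{y}. \tag{24}$$

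The derivative $D'=1+2\chi-y^{-2}$ is positive for $(1+2\chi)^{-1/2}<y<1$, and $D$ maps this interval onto the interval for $\eta$ in (20). Hence $\operatorname{Re}G$ vanishes at a point $y_*$ with $D'(y_*)>0$.

At this point the Schur complement $\Sigma=A_{11}-A_{12}A_{22}^{-1}A_{21}$ is the derivative of $r\operatorname{Re}G$ with respect to $r$ along (23). Therefore

$$\Sigma=-rh\,D'(y_*)\,\frac{dy}{dr}<0 .$$

The Jacobian is invertible, and the implicit function theorem gives an equilibrium $(r,W)$ for small $\varepsilon$. It is even in $n$ by local uniqueness, and it defines a soliton of Eq. (1).

In the variable $z/\varepsilon$, the linearization about this equilibrium is

$$\begin{pmatrix}\varepsilon^2A_{11}&\varepsilon^2A_{12}\\ A_{21}&A_{22}\end{pmatrix},$$

with bounded blocks that are norm continuous in $\varepsilon$. At $\varepsilon=0$ its spectrum consists of that of $A_{22}$ and a simple eigenvalue at zero. For small $\varepsilon$, the spectrum therefore stays in the open left half-plane, except possibly for one simple eigenvalue $\zeta$ that tends to zero. Eliminating $W$ from the eigenvalue problem gives

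$$\zeta=\varepsilon^2\big[A_{11}+A_{12}(\zeta-A_{22})^{-1}A_{21}\big]=\varepsilon^2\,[\Sigma+o(1)],$$

so $\operatorname{Re}\zeta<0$ as well.

By the principle of linearized stability [15], the equilibrium is exponentially stable, with no symmetry assumed of the perturbation. Then $d\varphi/dz$ converges exponentially to a constant, which gives the limiting phase. The equilibrium and its spectral gap persist under small changes of all four parameters. This proves Theorem 3. ∎

Equation (24) shows the mechanism. A larger peak partly bleaches the absorption of its neighbors, which then draw power from it more efficiently. This is the term $2\chi(1+y)$, and for $y>(1+2\chi)^{-1/2}$ its growth outweighs the increase of gain at the peak. For real coupling one has $\chi=1$ for every $\nu_0$, and the window (20) is $4+2\sqrt3<\eta<8$. On the surface $\gamma=\alpha\nu$ one has $\chi=-1$, in agreement with Theorem 2.

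## VII. Conclusion

We have shown that solitons of the saturable DGLE need no exact relation between the coefficients. In the region (4), for a stable background and $\alpha\ge0$, on-site and inter-site solitons exist precisely when $\delta+\gamma+2\alpha>0$. The known closed-form soliton occupies a subset of codimension two of this region. It is unstable, as are the cn and dn waves. Exponentially stable solitons do exist in the same model, without any additional higher-order loss.

Three limitations remain. The constant in (4) comes from the proof and is not claimed to be optimal. For $\alpha<0$ there is a gap between the two conditions of Theorem 1. Stability has been established only near the limit of Sec. VI, and the full stability boundary is not determined here.
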